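\documentclass[12pt]{amsart}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[$\ell$-independence for smooth proper families]{Specialization of monodromy and $\ell$-independence for smooth proper families}
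\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a smooth proper family over a finitely generated field of characteristic $0$, and let $X_{\rho_\ell}$ be the set of closed points at which the monodromy Lie algebra of $R^if_*\Q_\ell$ drops. Hui showed that $X_{\rho_\ell}$ does not depend on $\ell$ for abelian schemes. We prove this, together with adelic openness at all other closed points, whenever each simple factor of the geometric monodromy is of type $A$ or comes from an abelian scheme. For arbitrary $f$, a point that is non-exceptional for one prime can be exceptional for another only through a proper semisimple subalgebra of full rank in the geometric monodromy. If the geometric monodromy is absolutely simple, the primes at which this occurs have density $0$.
\end{abstract}

\maketitle

\sect{\S0. Introduction}

Fix a subfield $k\subset\C$ finitely generated over $\Q$, a smooth geometrically connected $k$-variety $X$, a smooth proper morphism $f:Y\to X$ with geometrically connected fibres, and an integer $i\geq0$. Choose a base point $b\in X(\overline k)$ and put $V=H^i(Y_b(\C),\Q)$. The sheaves $R^if_*\Q_\ell$ define representations
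\[
\rho_\ell:\pi_1(X)\to\GL(V\otimes\Q_\ell).
\]
We write $\Gamma_K$ for the absolute Galois group of a field $K$. A closed point $x$ gives a homomorphism $x:\Gamma_{k(x)}\to\pi_1(X)$ up to conjugacy, and $\rho_\ell\circ x$ is the Galois representation on the $i$th cohomology of $Y_x$. Let $G_\ell$ and $(G_\ell)_x$ be the images of $\rho_\ell$ and $\rho_\ell\circ x$, with Lie algebras $\fg_\ell$ and $(\fg_\ell)_x$. The \emph{exceptional set} at $\ell$ is
\[
X_{\rho_\ell}:=\{x\in X\text{ closed}\mid(\fg_\ell)_x\neq\fg_\ell\}.
\]

The Tate conjecture predicts that $X_{\rho_\ell}$ is independent of $\ell$. Hui \cite{Hui12} proved this for abelian schemes. Cadoret \cite{Cad} showed that in that case the adelic image is open at every non-exceptional point, and Cadoret and Kret \cite{CK} treated Shimura varieties of abelian type. These results depend on Faltings' isogeny theorem. For more general families, Kreutz \cite{Kr} proved under a simplicity hypothesis that the part of the exceptional locus of positive period dimension is independent of $\ell$; this does not reach isolated points. For the analogue in positive characteristic, see \cite{BGP}.

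Our hypothesis involves only the complex family. The \emph{monodromy algebra} $\fm\subset\End(V)$ is the Lie algebra of the Zariski closure of the image of $\pi_1(X(\C),b)$. It is semisimple \cite[4.2.9]{HodgeII}. We call a $\Q$-simple ideal $\fn$ of $\fm$ \emph{admissible} if one of the following holds.
\begin{itemize}
\item $\fn$ is \emph{of type $A$}, that is, $\fn\otimes\C$ is a sum of special linear Lie algebras.
\item $\fn$ \emph{comes from an abelian scheme}. This means that there are a connected finite \'etale cover $X'\to X_\C$ and an abelian scheme $E\to X'$ such that $\fn$ is stable under $\pi_1(X'(\C))$ and is equivariantly isomorphic, as a Lie algebra, to an ideal of the monodromy algebra of $E$.
\end{itemize}

Our main result (Theorems 1.7 and 2.5) is the following: \emph{if all simple ideals of $\fm$ are admissible, then $X_{\rho_\ell}$ is independent of $\ell$, and at every closed point outside it the adelic Galois image is open in the adelic image of $\pi_1(X)$.} For an abelian scheme and $i=1$ the hypothesis is automatic, and we recover the theorems of Hui and Cadoret. (A singular base can be replaced by a resolution, which has the same generic fibre.) For ideals of type $A$ there is no restriction on $i$ or on the Hodge numbers, and no case of the Tate conjecture is used. The result applies, for example, to cyclic covers of odd degree of $\mathbb{P}^n$ for every $n$ (Corollary 2.7).

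We do not prove $\ell$-independence for all families, but we limit how it could fail. Suppose $x\notin X_{\rho_{\ell_0}}$ for one prime $\ell_0$. For every $f$ and every $\ell$, the algebra $(\fg_\ell)_x$ is obtained from $\fg_\ell$ by replacing the ideal $\fm\otimes\Q_\ell$ with a semisimple subalgebra of the same rank (Theorem 1.5). If $\fm$ is absolutely simple, then $x\notin X_{\rho_\ell}$ for all $\ell$ outside a set of density $0$, whatever the prime $\ell_0$ is (Theorem 3.5). Proposition 3.6 treats points that reduce to a cusp with regular unipotent monodromy.

The main arithmetic input is Hui's theorem that the semisimple rank is independent of $\ell$ \cite{Hui13}, together with its mod $\ell$ form \cite{Hui15}. Hui and Larsen \cite{HL16} combined the latter with the absence of proper semisimple subgroups of full rank in type $A$, for a single variety whose whole $\ell$-adic monodromy group is of that type. We apply their idea to the geometric part of the monodromy of a family. Our use of Faltings' theorem adapts \cite{Hui12}. In \S3 we follow the method of Larsen and Pink \cite{LP}, who prescribe Frobenius tori locally and recover Weyl groups from characteristic polynomials. Their conclusions about Weyl groups concern an unspecified set of primes of density $1$, whereas we must start from a given prime.

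\sect{\S1. $\ell$-independence of $X_{\rho_\ell}$}

For a finite-dimensional Lie algebra $\fa$ in characteristic $0$, let $\srk\fa$ be the absolute rank of the quotient of $\fa$ by its radical. This number is additive in short exact sequences. By Levi's theorem, it does not increase on passing to a subalgebra. We shall also use that the Lie algebra of a compact subgroup of $\GL_n(\Q_\ell)$ and the Lie algebra of its Zariski closure have the same derived algebra. In particular, they have the same $\srk$.

\head{Theorem 1.1.} (Serre \cite[\S1]{SeR}, \cite[\S10.6]{SeMW}) Let $S$ be a smooth connected variety over a field $K$ finitely generated over $\Q$. Let $\Sigma$ be a finite set of primes and $\rho:\pi_1(S)\to\prod_{\ell\in\Sigma}\GL_n(\Q_\ell)$ a continuous homomorphism. Then there is a closed point $s$ for which the image of $\rho\circ s$ is open in the image of $\rho$. The points of $S(K)$ without this property form a thin set.

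\head{Theorem 1.2.} Let $Z$ be a smooth proper variety over a field $K$ finitely generated over $\Q$, and let $\mathbf G_\ell$ be the Zariski closure of the image of $\Gamma_K$ in $\GL(H^i(Z_{\overline K},\Q_\ell))$.
\begin{enumerate}
\item[(a)] (Serre \cite{SeR}; see \cite[Prop.~6.14]{LP}) The kernel of $\Gamma_K\to\mathbf G_\ell/\mathbf G_\ell^\circ$ is independent of $\ell$.
\item[(b)] (Hui \cite[Thm.~3.19]{Hui13}) The number $\srk\Lie(\mathbf G_\ell)$ is independent of $\ell$.
\end{enumerate}

In \cite{Hui13}, part (b) is stated for number fields and for the semisimplified representations. Semisimplification does not change $\srk$. To compare two primes $\ell,\ell'$ for general $K$, spread $Z$ out over a smooth $\Q$-variety and apply Theorem 1.1 with $\Sigma=\{\ell,\ell'\}$.

\head{Theorem 1.3.} (Faltings \cite[Chap.~VI]{FW}) Let $B$ be an abelian variety over a field $K$ finitely generated over $\Q$. The centralizer in $\End(V_\ell(B))$ of the Lie algebra of the image of $\Gamma_K$ is $\End(B_{\overline K})\otimes\Q_\ell$.

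\medskip
The next lemma is a form of the theory of Borel and de Siebenthal \cite{BdS}.

\head{Lemma 1.4.} Let $\fa$ be a semisimple Lie algebra over an algebraically closed field of characteristic $0$, and let $\fh$ be a subalgebra with $\srk\fh=\rank\fa$.
\begin{enumerate}
\item[(a)] $\fh$ is semisimple, is its own normalizer, and is the sum of its intersections with the simple ideals of $\fa$.
\item[(b)] $\fh$ contains every simple ideal of type $A$.
\item[(c)] If a simple ideal of $\fa$ is not contained in $\fh$, then its adjoint group has a nontrivial element of finite order that centralizes $\fh$.
\end{enumerate}

\head{Proof.} A Cartan subalgebra $\ft$ of a Levi subalgebra of $\fh$ is a Cartan subalgebra of $\fa$. Let $R$ be the root system of $\fa$. Then $\fh$ is the sum of $\ft$ and the root spaces for a closed subset $R'\subset R$. This gives the last two assertions of (a).

The radical of $\fh$ is $\ft$-stable and meets $\ft$ trivially. It is therefore the sum of the root spaces for a closed set $U$ with $U\cap-U=\emptyset$. Such a set lies in a system of positive roots \cite[VI \S1, Prop.~22]{Bou}. The Levi subalgebra acts on the radical with trace $0$, so $\sum_{\alpha\in U}\alpha=0$. Hence $U$ is empty and $\fh$ is semisimple.

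Now $R'$ is closed and symmetric, so $R'=R\cap\Z R'$ \cite[VI \S1, Prop.~23]{Bou}. For (b) and (c) we may assume that $\fa$ is simple. If $R'\neq R$, then $\Z R/\Z R'$ is finite and nonzero, and any nontrivial character of this group is an element as in (c). In type $A$, a set of roots $e_a-e_b$ of full rank is the edge set of a connected graph, so it generates $\Z R$. This proves (b).~$\square$

\medskip
Put $\fm_\ell=\fm\otimes\Q_\ell$, and use the same notation for ideals of $\fm$. The group $\Delta_\ell:=\rho_\ell(\pi_1(X_{\overline k}))$ is the $\ell$-adic closure of the topological monodromy group. As $\fm$ is semisimple, we have $\Lie(\Delta_\ell)=\fm_\ell$. Thus $\fm_\ell$ is a semisimple ideal of $\fg_\ell$, and
\[
\fg_\ell=\fm_\ell\oplus\fc_\ell,
\]
where $\fc_\ell$ is the centralizer of $\fm_\ell$ in $\fg_\ell$. We do not need to know that $\fc_\ell$ is reductive.

\head{Theorem 1.5.} Let $f$ be arbitrary, and let $x$ be a closed point with $x\notin X_{\rho_{\ell_0}}$ for some prime $\ell_0$. Then for every prime $\ell$,
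\[
(\fg_\ell)_x=\fh_\ell\oplus\fc_\ell,
\]
where $\fh_\ell$ is a semisimple subalgebra of $\fm_\ell$ of full rank.

\head{Proof.} The Galois group of the function field of $X$ surjects onto $\pi_1(X)$. Applying Theorem 1.2(b) to $Y_x$ and to the generic fibre, we get
\[
\srk(\fg_\ell)_x=\srk(\fg_{\ell_0})_x=\srk\fg_{\ell_0}=\srk\fg_\ell=\rank\fm+\srk\fc_\ell.
\]
The subgroup $\pi_1(X_{\overline k})\cdot x(\Gamma_{k(x)})$ is open in $\pi_1(X)$, so $(\fg_\ell)_x$ surjects onto $\fc_\ell$. The kernel $\fh_\ell=(\fg_\ell)_x\cap\fm_\ell$ therefore satisfies $\srk\fh_\ell=\rank\fm$. By Lemma 1.4(a), it is semisimple and is its own normalizer in $\fm_\ell$. The projection of $(\fg_\ell)_x$ to $\fm_\ell$ normalizes $\fh_\ell$, and hence equals $\fh_\ell$. The decomposition follows.~$\square$

\head{Reductions.} We may replace $k$ by a finitely generated extension in $\C$, $X$ by a connected finite \'etale cover, and $x$ by a point above it. These operations replace $G_\ell$, $(G_\ell)_x$ and their adelic versions by open subgroups. In studying a given point $x$ we may therefore assume the following.
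\begin{enumerate}
\item[(R1)] The point $x$ is $k$-rational and is the base point.
\item[(R2)] For each ideal that comes from an abelian scheme, $X'=X_\C$ and $E$ is defined over $X$.
\item[(R3)] For all $\ell$, the $\ell$-adic images of $\pi_1(X)$ attached to $f$ and to these $E$ have connected Zariski closures (Theorem 1.2(a)). In particular, $\pi_1(X)$ preserves each ideal of $\fm_\ell$, and likewise for $E$.
\end{enumerate}

\head{Proposition 1.6.} In the situation of Theorem 1.5, let $\fn$ be an admissible ideal of $\fm$. Then $\fn_\ell\subset\fh_\ell$ for every $\ell$.

\head{Proof.} For type $A$ this is Lemma 1.4(b). Suppose that $\fn$ comes from $E$, and assume (R1)--(R3). Put $U=H_1(E_x(\C),\Q)$ and identify $\fn$ with a subalgebra of $\End(U)$. Let $N\subset\GL(U)$ be the connected $\Q$-group with Lie algebra $\fn$.

The group $\pi_1(X)$ acts on the Lie algebra $\fn_\ell$ in two ways, through $f$ and through $E$. Call these actions $a$ and $a'$. They agree on the normal subgroup $\pi_1(X_{\overline k})$. So for $g\in\pi_1(X)$ the automorphism $a(g)^{-1}a'(g)$ commutes with $a(\pi_1(X_{\overline k}))$, and hence with $\mathrm{ad}(\fn_\ell)$. An automorphism of a semisimple Lie algebra with this property is trivial. Thus $a=a'$.

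Let $(\fe_\ell)_x\subset\fe_\ell$ be the Lie algebras of the images of $x(\Gamma_k)$ and $\pi_1(X)$ in $\GL(U\otimes\Q_\ell)$. The algebra $\fe_\ell$ is the direct sum of $\fn_\ell$ and the centralizer of $\fn_\ell$. Since $a=a'$, the projection of $(\fe_\ell)_x$ to $\fn_\ell$ is the same as that of $(\fg_\ell)_x$, namely $\fh_\ell\cap\fn_\ell$. Hence an element of $N(\overline\Q_\ell)$ centralizes $\fh_\ell\cap\fn_\ell$ if and only if it centralizes $(\fe_\ell)_x$. By Theorem 1.3, these elements are the $\overline\Q_\ell$-points of the algebraic $\Q$-group
\[
C=N\cap(\End(E_{x,\overline k})\otimes\Q)^\times,
\]
which does not depend on $\ell$. Taking $\ell=\ell_0$, we see that $C$ is the centre of $N$. Lemma 1.4(c) now gives $\fh_\ell\cap\fn_\ell=\fn_\ell$ for all $\ell$.~$\square$

\head{Theorem 1.7.} If all simple ideals of $\fm$ are admissible, then $X_{\rho_\ell}$ is independent of $\ell$.

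\head{Proof.} Let $x\notin X_{\rho_{\ell_0}}$ and let $\ell$ be any prime. Proposition 1.6 gives $\fh_\ell=\fm_\ell$, so $(\fg_\ell)_x=\fg_\ell$ by Theorem 1.5.~$\square$

\sect{\S2. Adelic openness}

Let $\ell\geq5$. If $B$ is the finite simple group attached to an absolutely simple adjoint group of absolute rank $a$ over $\F_{\ell^d}$, put $\rk_\ell B=da$. For any other finite simple group put $\rk_\ell B=0$. If a profinite group $\Gamma$ has an open normal pro-$\ell$ subgroup $U$, let $\rk_\ell\Gamma$ be the sum of $\rk_\ell$ over the composition factors of $\Gamma/U$. This is the \emph{total $\ell$-rank} of \cite{Hui15}. It is additive in short exact sequences.

For $\Gamma\subset\GL_n(\F_\ell)$ with $\ell\geq n$, let $\Gamma^+$ be the subgroup generated by the elements $\gamma$ of order $\ell$. Let $\mathbf S(\Gamma)$ be the algebraic group generated by the corresponding one-parameter groups $t\mapsto\exp(t\log\gamma)$.

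\head{Theorem 2.1.} (Nori \cite[Thm.~B]{Nori}; Hui and Larsen \cite{HL16}, \cite[\S2]{HL20}) The following hold if $\ell$ is large in terms of $n$.
\begin{enumerate}
\item[(a)] For $\Gamma\subset\GL_n(\F_\ell)$, the group $\mathbf S(\Gamma)$ is an extension of a semisimple group by a unipotent group, $\Gamma^+=\mathbf S(\Gamma)(\F_\ell)^+$, and $\rk_\ell\Gamma=\rank\mathbf S(\Gamma)$.
\item[(b)] If $\mathbf G\subset\GL_{n,\Q_\ell}$ is connected and $\Gamma\subset\mathbf G(\Q_\ell)$ is a compact subgroup, then $\rk_\ell\Gamma\leq\srk\Lie(\mathbf G)$.
\end{enumerate}

By (a), $\rk_\ell$ is monotone on subgroups of $\GL_n(\F_\ell)$, and hence also on compact subgroups of $\GL_n(\Q_\ell)$.

\head{Theorem 2.2.} (Hui \cite[Thm.~A, Cor.~B]{Hui15}) In Theorem 1.2, let $K$ be a number field. For all large $\ell$, the image of $\Gamma_K$ in $\mathbf G_\ell(\Q_\ell)$ has total $\ell$-rank $\srk\Lie(\mathbf G_\ell)$.

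\head{Theorem 2.3.} (Wintenberger for number fields; Hui and Larsen \cite[Thm.~1.3]{HL20}) In Theorem 1.2, let $Z$ be an abelian variety. Let $\mathbf G_\ell^{\rm ss}$ be the quotient of $\mathbf G_\ell^\circ$ by its radical, and let $\mathbf G_\ell^{\rm sc}$ be its simply connected cover. Project the part of the Galois image that lies in $\mathbf G^\circ_\ell$ to $\mathbf G_\ell^{\rm ss}(\Q_\ell)$, and take the preimage in $\mathbf G_\ell^{\rm sc}(\Q_\ell)$. For all large $\ell$, the result is a hyperspecial maximal compact subgroup.

\head{Theorem 2.4.} (Serre for number fields; Gajda and Petersen \cite{GP}) In Theorem 1.2, there is a finite extension $K'/K$ such that the image of $\Gamma_{K'}$ in $\prod_\ell\mathbf G_\ell(\Q_\ell)$ is the product of its projections.

\medskip
We need two more facts about a simply connected semisimple group scheme $\mathcal M$ over an open subscheme of $\mathrm{Spec}\,\Z$. First, a finitely generated Zariski dense subgroup of $\mathcal M(\Q)$ has closure $\mathcal M(\Z_\ell)$ for all large $\ell$ \cite[\S5]{Nori}. Second, for large $\ell$ no proper closed subgroup of $\mathcal M(\Z_\ell)$ surjects onto $\mathcal M(\F_\ell)$ \cite{Va}.

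Write $\rho=\prod_\ell\rho_\ell$. When Theorem 1.7 applies, write $X_f$ for the common exceptional set.

\head{Theorem 2.5.} Suppose that all simple ideals of $\fm$ are admissible. For a closed point $x$, the image of $\rho\circ x$ is open in the image of $\rho$ if and only if $x\notin X_f$.

\head{Proof.} The condition is clearly necessary. Let $x\notin X_f$ and assume (R1)--(R3). Let $\mathcal M$ be a model, as above, of the simply connected group with Lie algebra $\fm$.

The topological monodromy group is finitely generated, and the cokernel of a central isogeny on $\Q$-points is abelian of finite exponent. After passing to a further cover, we may thus assume that the topological monodromy group lies in the image of $\mathcal M(\Q)$. Then $\Delta_\ell$ is the image of $\mathcal M(\Z_\ell)$ for large $\ell$. By Theorem 2.4, we may also assume that the image of $\rho\circ x$ is $\prod_\ell(G_\ell)_x$. Each $(G_\ell)_x$ is open in $G_\ell=\Delta_\ell\cdot(G_\ell)_x$. It is therefore enough to prove that
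\[
D_\ell:=(G_\ell)_x\cap\Delta_\ell
\]
equals $\Delta_\ell$ for large $\ell$. In the rest of the proof $\ell$ is large.

Put $r=\srk\fg_\ell$. Spread $Y_x$ out over a smooth $\Q$-variety with function field $k$, and apply Theorem 1.1 at one prime. We obtain a variety over a number field whose $\ell$-adic Galois images lie in $(G_\ell)_x$. Their Lie algebras have $\srk$ equal to $r$ by Theorem 1.2(b). Theorems 2.2 and 2.1 then give
\[
r\leq\rk_\ell(G_\ell)_x\leq\rk_\ell G_\ell\leq r.
\]
Since $(G_\ell)_x/D_\ell\cong G_\ell/\Delta_\ell$, it follows that $\rk_\ell D_\ell=\rk_\ell\Delta_\ell$.

Let $\mathbf B_1,\dots,\mathbf B_m$ be the $\F_\ell$-simple factors of the adjoint group of $\mathcal M_{\F_\ell}$, taken in their adjoint representations. Put $B_j=\mathbf B_j(\F_\ell)^+$. These finite groups are simple, $\mathbf S(B_j)=\mathbf B_j$, and $\Delta_\ell$ surjects onto $\prod B_j$ with prosolvable kernel. Let $\overline D$ be the image of $D_\ell$ in $\prod B_j$, and let $\overline D_j$ be its projection to $B_j$. We have
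\[
\sum_j\rk_\ell B_j=\rk_\ell\overline D\leq\sum_j\rk_\ell\overline D_j,
\]
so $\rk_\ell\overline D_j=\rk_\ell B_j$ for every $j$. We claim that $\overline D_j=B_j$.

Suppose first that $\mathbf B_j$ is of type $A$. By Theorem 2.1(a), $\mathbf S(\overline D_j)$ contains a maximal torus of $\mathbf B_j$. The roots of its semisimple quotient form a root subsystem of full rank. In type $A$ the only such subsystem is the whole root system. Thus $\mathbf S(\overline D_j)=\mathbf B_j$ and $\overline D_j=B_j$.

Otherwise $\mathbf B_j$ belongs to an ideal $\fn$ that comes from an abelian scheme $E$. Let $\mathcal N$ be the corresponding factor of $\mathcal M$, and let $I$ be the image of $(G_\ell)_x$ in $\Aut(\fn_\ell)$. By the proof of Proposition 1.6, $I$ is also the image of the Galois representation of $E_x$, and it is Zariski dense in the adjoint group. So $\mathcal N_{\Q_\ell}$ is a direct factor of the group $\mathbf G_\ell^{\rm sc}$ attached to $E_x$. By Theorem 2.3, $I$ contains the image of a hyperspecial subgroup $\Pi\subset\mathcal N(\Q_\ell)$.

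Since $I$ normalizes the image of $\Delta_\ell$, the group $\Pi$ normalizes $\mathcal N(\Z_\ell)$. Both groups are maximal compact, so they are equal. Hence $(G_\ell)_x$ induces every inner automorphism of $B_j$. As $D_\ell$ is normal in $(G_\ell)_x$, the nontrivial group $\overline D_j$ is normal in $B_j$. This proves the claim.

A subgroup of a product of nonabelian simple groups that surjects onto each factor is isomorphic to a product of some of the factors. Comparing $\ell$-ranks, we find that $\overline D=\prod B_j$. The preimage of $D_\ell$ in $\mathcal M(\Z_\ell)$ therefore surjects onto $\mathcal M(\F_\ell)$, which is a perfect central extension of $\prod B_j$. So this preimage is all of $\mathcal M(\Z_\ell)$, and $D_\ell=\Delta_\ell$.~$\square$

\head{Corollary 2.6.} Suppose that all simple ideals of $\fm$ are admissible. Then there are closed points at which the adelic image is open in the image of $\rho$, and $X_f\cap X(k)$ is thin. If $X$ is a curve, then $X_f$ has only finitely many points of each degree over $k$.

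\head{Proof.} By Theorems 1.7 and 2.5, it suffices to consider a single prime $\ell$. The first two assertions follow from Theorem 1.1. The last is the theorem of Cadoret and Tamagawa \cite[Thm.~1.1]{CT}, which applies because $\Lie(\Delta_\ell)$ is perfect.~$\square$

\head{Corollary 2.7.} Let $n\geq1$, and let $m\geq3$ be an odd divisor of $d$. Let $X/\Q$ be the space of forms $F(x_0,\dots,x_n)$ of degree $d$ with nonzero discriminant. Let $f$ be the family of cyclic covers $y^m=F$ of $\mathbb P^n$, and take $i=n$. Then $X_{\rho_\ell}$ is independent of $\ell$, and at every other closed point the adelic image is open in the image of $\rho$.

\head{Proof.} Decompose $V\otimes\C$ into eigenspaces for a generator of the covering group. Monodromy is trivial on the invariant part. On the eigenspace for $\zeta\neq1$, it is generated by complex reflections with eigenvalue $\pm\zeta\neq\pm1$. Carlson and Toledo \cite[\S\S6--7]{CaT} show that this group is either finite or Zariski dense in the projective unitary group. So $\fm\otimes\C$ acts on each eigenspace either by $0$ or through the full special linear algebra. All its simple ideals are therefore of type $A$.~$\square$

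\sect{\S3. Ideals of other types}

Let $R$ be an irreducible root system not of type $A$, with Weyl group $W$, automorphism group $\mathcal A$, root lattice $Q$ and weight lattice $P$. Call $w\in W$ \emph{primitive} if it does not lie in the Weyl group of any proper closed subsystem $R'\subset R$ of full rank. For $w$ in the Weyl group of such an $R'$ we have $(1-w)P\subset\Z R'\neq Q$. Hence any $w\in W$ with $\det(1-w)=[P:Q]$ is primitive. Coxeter elements are examples.

\head{Theorem 3.1.} (Drinfeld \cite[Thm.~1.4.1]{Dr}) Let $U$ be a smooth connected variety over a finite field of characteristic $p$. There are a pro-semisimple group $\widehat\Pi$ over $\overline\Q$ and, for each finite place $\lambda\nmid p$ of $\overline\Q$, a homomorphism $\pi_1(U)\to\widehat\Pi(\overline\Q_\lambda)$ with Zariski dense image, such that the following hold. Every irreducible $\lambda$-adic representation of $\pi_1(U)$ with determinant of finite order comes from $\widehat\Pi$. In a given representation of $\widehat\Pi$, each Frobenius element has characteristic polynomial in $\overline\Q[t]$, independent of $\lambda$.

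\head{Theorem 3.2.} (Gille \cite{Gi}, Raghunathan \cite{Ra}; Kottwitz \cite[\S10]{Ko}) Let $N$ be an adjoint group with root system $R$ over $K=\Q_\ell$, and let $\chi_0:\Gamma_K\to\mathcal A/W$ be the action on its Dynkin diagram. Let $r:\Gamma_K\to\mathcal A$ be a continuous lift of $\chi_0$. Suppose that $N$ is quasi-split, or that $r$ has no nonzero fixed vector in $Q$. Then $N$ has a maximal torus whose root system, with its Galois action, is isomorphic to $(R,r)$.

\medskip
The following lemma is what allows us to start from an arbitrary prime.

\head{Lemma 3.3.} Let $N/K$ be any adjoint group with root system $R$, where $K=\Q_\ell$. Let $K'$ be the intersection of the splitting fields of its maximal tori. Then some element of $\Gamma_{K'}$ acts on the characters of some maximal torus as a primitive element of $W$.

\head{Proof.} Call a lift of $\chi_0$ \emph{elliptic} if it has no nonzero fixed vector. By Theorem 3.2, every elliptic lift $r$ has $\ker r\subset\Gamma_{K'}$, and it suffices to find one for which $r(\Gamma_{K'})$ contains a primitive element. For $w\in\mathcal A$, let $u_w$ be the unramified homomorphism that sends Frobenius to $w$. We use the following observation.
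\begin{itemize}
\item[$(\dagger)$] Let $r$ be an elliptic lift. Suppose that $w\in W$ commutes with its image and that $w\in u_w(\ker r)$. Then $ru_w$ is an elliptic lift, and $w\in(ru_w)(\Gamma_{K'})$.
\end{itemize}
The condition $w\in u_w(\ker r)$ holds if $w$ has odd order and the image of $r$ is a $2$-group. Recall also that $\Gamma_K$ has at least three characters of order $2$.

(i) \emph{$\chi_0=1$ and $-1\in W$.} This covers all types other than $D_n$ and $E_6$. Let $c$ be a Coxeter element. Both $u_c$ and the scalar action of a ramified quadratic character are elliptic lifts. Hence $K'=K$, and $c\in u_c(\Gamma_{K'})$.

(ii) \emph{Type $E_6$.} Here $\mathcal A=W\times\{\pm1\}$. Let $w\in W$ have order $9$. Its characteristic polynomial is the ninth cyclotomic polynomial, so $\det(1-w)=3$ and $w$ is primitive. If $\chi_0\neq1$, apply $(\dagger)$ to the scalar lift $\chi_0$. If $\chi_0=1$, the lift $u_w$ shows that $K'/K$ is unramified of degree dividing $9$. The Galois group of $t^3-\ell$, embedded diagonally in $S_3^3=W(A_2)^3\subset W$, gives another elliptic lift. Its splitting field contains no unramified cubic extension. So $K'=K$ and $w\in u_w(\Gamma_{K'})$.

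(iii) \emph{Type $D_n$, with $\chi_0$ of order at most $2$.} We use signed permutations, so that a lift of $\chi_0$ is a homomorphism whose product of signs is $\chi_0$. A proper closed subsystem of full rank is a product of systems $D_a$, for a partition of the coordinates into at least two blocks of size at least $2$. In particular, a cycle of length $n$ or $n-1$ is primitive.

If $n$ is even, choose a quadratic character $\chi\neq1,\chi_0$. Apply $(\dagger)$ to $\mathrm{diag}(\chi,\dots,\chi,\chi\chi_0)$ and a cycle on the first $n-1$ coordinates. If $n$ is odd and $\chi_0\neq1$, apply $(\dagger)$ to the scalar lift $\chi_0$ and an $n$-cycle.

If $n$ is odd and $\chi_0=1$, take distinct characters $\chi,\chi'$ of order $2$ and a Coxeter element $c$. The elliptic lifts $\mathrm{diag}(\chi,\dots,\chi,\chi',\chi\chi')$ and $u_c$ show that $[K':K]\leq2$. Thus $c^2\in u_c(\Gamma_{K'})$. The element $c^2$ has two negative cycles of length $(n-1)/2$ and one fixed coordinate. An element of $W(D_a)$ has an even number of negative cycles, so these two cycles would have to lie in a single block, of size at least $n-1$. Hence $c^2$ is primitive.

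(iv) \emph{Type $D_4$, with the image of $\chi_0$ of order $3$ or $6$.} The proper closed subsystems of full rank have type $A_1^4$, so the elements of $W$ of order $3$ or $4$ are primitive. Let $K_0$ be the field cut out by $\chi_0$, and regard $\chi_0$ as taking values in the diagram automorphisms. If $\chi$ is a quadratic character that is nontrivial on $\Gamma_{K_0}$, then the image of the lift $\chi\chi_0$ contains $-1$, so this lift is elliptic.

The diagram automorphisms centralize a subgroup $W(G_2)\subset W$, and hence an element $w$ of order $3$. Unless $K_0$ is the unramified cubic extension, $(\dagger)$ applies to $\chi\chi_0$ and $w$. In the remaining case, varying $\chi$ shows that $K'\subset K_0$. Let $c$ be a Coxeter element of $\mathcal A=W(F_4)$. It has order $12$, and its image in $\mathcal A/W$ has order $3$. After inverting $c$ if necessary, $u_c$ is an elliptic lift. Then $c^3\in u_c(\Gamma_{K'})$ is an element of $W$ of order $4$.~$\square$

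\head{Lemma 3.4.} A subgroup $W_0\subset W$ that meets every $\mathcal A$-conjugacy class contained in $W$ is equal to $W$.

\head{Proof.} By Jordan's lemma, a proper subgroup of a finite group misses some conjugacy class. This settles the cases where $\mathcal A$ is $W$ or $W\times\{\pm1\}$, and leaves $D_n$ with $n$ even. There it is enough to show that $W_0$ surjects onto $S_n$ and contains a diagonal element with exactly two entries $-1$. For $n\geq6$ the group $\mathcal A$ consists of all signed permutations. The first statement then follows from Jordan's lemma for $S_n$, and the second is immediate.

For $n=4$, the group $W_0$ contains a reflection, an element of order $3$, and an element $w$ with $w^2=-1$. Their images are a transposition, a $3$-cycle and a double transposition, and these generate $S_4$. So $W_0$ contains a reflection above each transposition. A product $w'$ of two commuting ones has order $2$ and the same image as $w$. Then $w^{-1}w'$ is diagonal and different from $\pm1$, so it has exactly two entries $-1$.~$\square$

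\head{Theorem 3.5.} Suppose that each simple ideal of $\fm$ that is not admissible is absolutely simple, and that its type occurs only once in $\fm\otimes\C$. If a closed point $x$ lies outside $X_{\rho_{\ell_0}}$ for one prime $\ell_0$, then the set $\{\ell\mid x\in X_{\rho_\ell}\}$ has natural density $0$. Equivalently, a point that is exceptional for a set of primes of positive upper density is exceptional for every prime.

\medskip
The hypothesis holds when $\fm$ is symplectic, orthogonal or zero. In particular, it holds for the universal families of smooth hypersurfaces \cite[\S4.4]{WeilII}.

\head{Proof.} Assume (R1)--(R3). Let $\fn$ be a simple ideal that is not admissible, with adjoint group $N/\Q$ and root system $R$. By Theorem 1.5 and Proposition 1.6, it suffices to show that $\fn_\ell\subset\fh_\ell$ outside a set of primes of density $0$.

Choose a compactification of $X$ with normal crossings boundary. Spread it out, together with $f$ and $x$, over a smooth integral $\Z$-scheme $\mathcal S$ with function field $k$. By Theorem 1.1, there is a point of $\mathcal S$ with values in a number field $F$ such that the image of $\Gamma_F$ is open in $(G_{\ell_0})_x$. Let $\sigma_\ell:\Gamma_F\to N(\Q_\ell)$ be the resulting action on $\fn_\ell$, and let $H_\ell$ be the Zariski closure of its image. After enlarging $F$, all $H_\ell$ are connected.

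By Theorem 1.2(b), the Lie algebra of the image of $\Gamma_F$ in $G_\ell$ has the same $\srk$ as $\fg_\ell$. So its projection to $\fn_\ell$ has $\srk$ equal to $\rank\fn$. By Lemma 1.4, $H_\ell$ is semisimple of full rank in $N$, and therefore $\sigma_\ell(\Gamma_F)$ is open in $H_\ell(\Q_\ell)$. As $\Lie(H_\ell)\subset\fh_\ell$, it is enough to prove that $H_\ell=N_{\Q_\ell}$ outside a set of density $0$.

\smallskip
\emph{Step 1. For almost all finite places $v$ of $F$, the characteristic polynomial $P_v$ of $\sigma_\ell(\mathrm{Frob}_v)$ on $\fn_\ell$ lies in $\Q[t]$ and is the same for all $\ell$ with $v\nmid\ell$.}

Let $X_v$ be the fibre at $v$ of the model of $X$, and let $p$ be its characteristic. The sheaf $R^if_*\Q_\ell$ is tame along the boundary of the model, since the generic points of the boundary have characteristic $0$. So its geometric monodromy group on $X_v$ is $\Delta_\ell$ \cite[Exp.~XIII]{SGA1}.

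Fix a place $\lambda\nmid p$ of $\overline\Q$. By \cite[1.3.4]{WeilII}, the semisimplification of $V\otimes\overline\Q_\lambda$ on $X_v$ has the form $\bigoplus U_j\otimes c_j^{\deg}$, where the $U_j$ are irreducible representations of the group $\widehat\Pi$ of Theorem 3.1. A power of each $c_j$ is a product of Frobenius eigenvalues, so $c_j$ is algebraic and is a unit away from $p$. The sheaves $R^if_*\Q_\ell$ are compatible \cite[3.3.9]{WeilII}. By Chebotarev's theorem, the same decomposition therefore holds for every $\lambda\nmid p$.

The image of $\Lie(\widehat\Pi)$ in $\bigoplus\End(U_j)$ is semisimple. At each $\lambda$ it contains the geometric monodromy algebra $\fm\otimes\overline\Q_\lambda$ as an ideal with abelian quotient, so the two coincide. This identification respects the action of $\pi_1(X_v)$, because the twists by $c_j^{\deg}$ do not affect conjugation on the blocks. The unique simple ideal of type $R$ is thus a representation of $\widehat\Pi$ that gives $\fn\otimes\overline\Q_\lambda$ for every $\lambda$. Hence $P_v\in\overline\Q[t]$ is independent of $\lambda$. Its coefficients lie in $\Q_\ell$ at every $\lambda\mid\ell$ with $\ell\neq p$, so they are rational.

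\smallskip
\emph{Step 2. Frobenius tori.}

Put $\widetilde R=R\cup\{0\}$. Call a place $v$ as in Step 1 \emph{good} if the products of two roots of $P_v$ take $|\widetilde R+\widetilde R|$ distinct values. For good $v\nmid\ell$, the element $\gamma=\sigma_\ell(\mathrm{Frob}_v)$ is regular semisimple. It lies in a unique maximal torus $T_{v,\ell}$ of $N_{\Q_\ell}$, and $T_{v,\ell}\subset H_\ell$.

The map $\alpha\mapsto\alpha(\gamma)$ is a bijection from $\widetilde R$ to the set of roots of $P_v$. It matches the relations $\alpha+\beta=\delta$ exactly with the multiplicative relations of the same shape. These relations present $Q$, since they express every root in terms of the simple roots. The Galois action on the roots of $P_v$ therefore defines a homomorphism $r_v:\Gamma_\Q\to\mathcal A$ up to conjugacy. Let $L_v$ be the field it cuts out. We have two properties.
\begin{enumerate}
\item[(P1)] The restriction of $r_v$ to $\Gamma_{\Q_\ell}$ is the Galois action on the characters of $T_{v,\ell}$.
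\item[(P2)] Given distinct primes $\ell_1,\dots,\ell_m$ and maximal tori $T_j\subset H_{\ell_j}$, there is a good $v$ such that $T_{v,\ell_j}$ is conjugate to $T_j$ over $\Q_{\ell_j}$ for all $j$.
\end{enumerate}
Property (P1) is clear. For (P2), consider the $H_{\ell_j}(\Q_{\ell_j})$-conjugates of those elements of $T_j(\Q_{\ell_j})$ that separate the characters in $\widetilde R+\widetilde R$. They form an open set with $1$ in its closure. The image of $\Gamma_F$ in $\prod_jH_{\ell_j}(\Q_{\ell_j})$ is open, because a closed subgroup of a product of pro-$\ell_j$ groups is the product of its projections. Now apply Chebotarev's theorem.

\smallskip
Let $L$ be the intersection of the fields $L_v$ over all good $v$. By (P1), $N$ splits at almost every prime that splits completely in a given $L_v$. So $L$ contains the smallest field over which $N$ is an inner form of a split group. By (P1) and Chebotarev's theorem, $r_v(\Gamma_L)\subset W$. Let $\mathcal C$ be the set of $\mathcal A$-conjugacy classes that meet $r_v(\Gamma_L)$ for some good $v$.

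\smallskip
\emph{Step 3. There are good places $v_1,v_2,\dots$ such that the fields $L_{v_j}$ are linearly disjoint over $L$ and each $r_{v_j}(\Gamma_L)$ meets every class in $\mathcal C$.}

Let $L'$ be the compositum of $L$ and the fields already chosen. Consider a field $L''$, Galois over $\Q$, with $L\subsetneq L''\subset L'$. Some $L_v$ does not contain $L''$, so infinitely many primes split completely in $L_v$ but not in $L''$. At almost all of them, $H_\ell$ has a split maximal torus. Similarly, for each class in $\mathcal C$ there are infinitely many primes $\ell$, split completely in $L$, at which $H_\ell$ has an unramified maximal torus with Frobenius in that class.

Choose distinct such primes, one for each $L''$ and one for each class, and apply (P2) to the corresponding tori. The resulting place $v$ has $L_v\cap L'=L$, and $r_v(\Gamma_L)$ meets every class in $\mathcal C$.

\smallskip
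\emph{Step 4. We have $r_{v_j}(\Gamma_L)=W$ for all $j$.}

We know that $H_{\ell_0}=N_{\Q_{\ell_0}}$. By (P1) and (P2), the completion of $L$ at a place above $\ell_0$ lies in the splitting field of every maximal torus of this group. Lemma 3.3 and (P2) then show that $\mathcal C$ contains the class of a primitive element.

By Step 3, there is a prime $\ell$, prime to $v_1v_2$, that splits completely in $L_{v_1}$ and is unramified with primitive Frobenius in $L_{v_2}$. Then $H_\ell$ is split, so Galois acts on each of its maximal tori through its Weyl group. That Weyl group contains a primitive element, so $H_\ell=N_{\Q_\ell}$. By Theorem 3.2, this split group has an unramified maximal torus with Frobenius $w$ for every $w\in W$. Since $\ell$ splits completely in $L$, property (P2) shows that $\mathcal C$ contains every class in $W$. Now apply Lemma 3.4.

\smallskip
\emph{Step 5. Conclusion.}

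Let $W'$ be the Weyl group of a subsystem $R'\subset R$ of full rank, and let $\varphi\in\mathcal A$ normalize $W'$. For a root of unity $\zeta$, let $a(W'\varphi,\zeta)$ be the largest multiplicity of $\zeta$ as an eigenvalue of an element of $W'\varphi$. Choose basic invariants of $W'$ that are eigenvectors of $\varphi$, with degrees $d_j$ and eigenvalues $\varepsilon_j$. By Springer \cite[Thm.~6.2]{Sp}, $a(W'\varphi,\zeta)$ is the number of $j$ with $\varepsilon_j\zeta^{d_j}=1$. Hence
\begin{equation}
\sum_\zeta a(W'\varphi,\zeta)=\sum_jd_j=\rank R+\tfrac12|R'|.\tag{3.1}
\end{equation}

Call $g\in\mathcal A$ \emph{$\zeta$-maximal} if $\zeta$ has multiplicity $a(Wg,\zeta)$ as an eigenvalue of $g$. By Step 4, each fibre of $\Gal(L_{v_j}/\Q)\to\Gal(L/\Q)$ is a coset of $W$, and so contains a $\zeta$-maximal element. By linear disjointness, the primes whose Frobenius is $\zeta$-maximal in none of $L_{v_1},\dots,L_{v_m}$ have density at most $(1-1/|W|)^m$. Let $m\to\infty$, and note that only finitely many $\zeta$ occur as eigenvalues in $\mathcal A$. We conclude that for $\ell$ outside a set of density $0$, and for every $\zeta$, the group $H_\ell$ has an unramified maximal torus with $\zeta$-maximal Frobenius.

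Fix such an $\ell$, and let $R'$ and $W'$ be the root system and Weyl group of $H_\ell$. Identify its maximal tori by conjugation in $H_\ell(\overline\Q_\ell)$. The Frobenius elements of the unramified ones then lie in a single coset $W'\varphi\subset W\varphi$. Thus $a(W'\varphi,\zeta)=a(W\varphi,\zeta)$ for all $\zeta$. By (3.1) we get $|R'|=|R|$, that is, $H_\ell=N_{\Q_\ell}$.~$\square$

\medskip
At points of sufficiently bad reduction, the remaining primes can be treated as well.

\head{Proposition 3.6.} Let $X$ be a curve over a number field $k$, and let $c$ be a $\overline k$-point of the boundary of its smooth compactification. Suppose that the local monodromy $u$ around $c$ has a unipotent power whose logarithm is a regular nilpotent element of $\fm$. Then there is a finite set $\Sigma$ of primes, depending only on $f$, with the following property. Let $x\in X(\overline k)$ be non-exceptional for some prime, and suppose that $x$ and $c$ have the same reduction at a place above $p\notin\Sigma$. Then $x$ is non-exceptional for every $\ell\neq p$. In particular, if there are two such primes $p$, then $x$ is non-exceptional for every $\ell$.

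\head{Proof.} Choose $\Sigma$ so that, away from $\Sigma$, the compactified curve has a smooth model with \'etale boundary and $f$ extends to a smooth proper morphism over the complement of the boundary. Let $\mathcal O$ be the strict henselization of the model at the common reduction of $x$ and $c$, and let $t$ be an equation for the boundary. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1},
\[
\pi_1(\mathrm{Spec}\,\mathcal O[1/t])=\prod_{q\neq p}\Z_q(1).
\]
The loop around $c$ generates this group topologically. Since $t(x)$ has positive valuation, the inertia group at the given place maps through $x$ onto an open subgroup. So for $\ell\neq p$ the group $(G_\ell)_x$ contains a conjugate of a positive power of $u$. Hence $\fh_\ell$ contains a regular nilpotent element of $\fm_\ell$. The centralizer of such an element in the adjoint group is unipotent, so $\fh_\ell=\fm_\ell$ by Lemma 1.4(c).~$\square$

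\head{Question.} Is $\fh_\ell=\fm_\ell$ in Theorem 1.5 for every $f$, $x$ and $\ell$? This is equivalent to the $\ell$-independence of $X_{\rho_\ell}$ for all smooth proper families. The smallest case that we cannot exclude is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subset\mathfrak{sp}_4$.

\end{document}
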